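# Deciding Almost-Sure Termination of Linear Probabilistic Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is decidable whether a linear loop terminates on all integer inputs. We prove a probabilistic counterpart of this theorem, for a class that goes well beyond single loops. A program may have any number of integer variables, any finite control-flow graph driven by coin tosses, linear exit tests, constant increments, and one linear instruction $x:=Ax$. The integer matrix $A$ is arbitrary, and the instruction may occur on any of the branches. We show that termination with probability one from all configurations is decidable and $\Pi_2^p$-complete, and that it takes polynomial time if the number of variables is fixed. Our algorithm compares the expected trajectory of the program with the size of its random fluctuations. A second linear instruction, even a permutation of the variables, makes the problem undecidable.

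## 1 Introduction

Linear loops form the decidable core of termination analysis. For a loop `while (Cx >= b) x = Ax + a`, termination on all inputs is decidable over the reals [26], over the rationals [6], and over the integers [15].

For a program that tosses coins, the corresponding property is termination with probability one, or *a.s.-termination*. Esparza, Gaiser and Kiefer [12] asked how far it can be reduced to ordinary termination. They gave a complete reduction for *weakly finite* programs, which reach finitely many states from each initial state. Their tool is a *pattern*: a sequence of blocks of coin outcomes that appears with probability one and forces termination. They also identified the obstacle beyond this class. For $0<p<1$, the runs of

```
WALK:  while (k > 0) { if coin(p) k++ else k-- }
```

do not depend on $p$, yet the loop is a.s.-terminating exactly when $p\le 1/2$.

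Complete proof rules for general programs are now available [20], but they leave open how to find a certificate. As far as we know, the published decision procedures for a.s.-termination with several unbounded integer variables allow only constant increments [8,14].

In this paper we decide a.s.-termination in the presence of an arbitrary linear update. Our programs have integer variables and a finite control-flow graph whose branches are chosen by coins. Locations carry linear tests whose failure ends the run, and this is the only way in which the integer variables influence the control flow. In a *one-matrix program* every update has the form $x:=x+a$ or $x:=Ax+a$. The integer matrix $A$ is the same throughout, while $a$ may vary from edge to edge. As for linear loops, we ask for termination from all configurations. We prove the following results:

1. A.s.-termination of one-matrix programs is decidable and $\Pi_2^p$-complete. It reduces in polynomial time to termination of a linear loop without coins.
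2. For every fixed number of variables, it is decidable in polynomial time.
3. With two matrices it is undecidable, even if one of them is a permutation matrix.

The class contains all linear integer loops, random walks in polyhedra of any dimension, and the three introductory examples of [12]. Two further examples show what a decision procedure has to cope with.

*Accumulating noise.* Consider

```
ACC:  while (y >= 0 && 0 <= a <= 1) {
        y = y + v;  v = v + a;
        if coin(1/2) v++ else v--
      }
```

If we ignore the guard, then after $n$ iterations $y$ has mean $y+vn+an(n-1)/2$ and standard deviation of order $n^{3/2}$. For $a=0$ the fluctuations overtake the mean, however large $v$ is. For $a=1$ the mean wins, and the loop can run forever with positive probability. With the guard $0\le 2a\le 1$ the loop becomes a.s.-terminating, but only because $a$ is an integer. So probability estimates must be combined with integer programming.

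*A matrix applied at random times.* In the next program, $s$ is a constant and the matrix resets $k$.

```
RETRY:  while (k < N) {
          if coin(1/2) k++ else { k = 0; N = N + s }
        }
```

Between two resets, $k$ climbs to a random height with no upper bound. For $s=0$ some attempt eventually reaches $N$. For $s=1$ the success probabilities $2^{-N-n}$ have a finite sum, and the loop is not a.s.-terminating.

*The general case.* We show that a one-matrix program fails to be a.s.-terminating exactly when, from some integer point, the mean of every tested expression outgrows its noise. Integrality makes this comparison clean. After a short-lived part has been absorbed into the tests, the fluctuations vanish, grow like $n^{m+1/2}$, or grow exponentially. A mean that is not exponential has integer degree, so it never ties with polynomial noise.

This criterion is not yet an algorithm, because no procedure is known that decides whether a given linear recurrence sequence is eventually nonnegative [23]. We use the freedom in the initial point to replace the criterion by a finite *witness*.

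*Related work.* In general, a.s.-termination is $\Pi_2^0$-complete [17]. Supermartingale techniques give automatic but incomplete methods [10,16,22]. The problem is decidable for recursive programs over finite data [13], and for the programs with constant increments studied in [8,14]. Those papers also treat a given initial state and quantitative questions, which we do not. Meyer and Giesl [21] decide a different property, finite expected runtime on all inputs, for homogeneous loops that choose between two commuting diagonalizable matrices. Nondeterministic variants of integer loops are studied in [2].

We borrow several ideas from the work on linear loops. Eventual nontermination and the role of positive real eigenvalues come from [26,6], and the use of rational invariant subspaces from [6]. Replacing a borderline initial point by a better one is an idea of [15,21]. We do not use the decidability theorems of these papers. For a single counter, a martingale is obtained in [7] by adding a function of the location, and we extend this device to integer matrices. The central limit theorem is used to prove termination in [16], in the spirit of our Lemma 5. Our repeated use of finite coin sequences that must recur follows [12].

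*Organization of the paper.* Section 2 defines the programs and states the main theorem. Section 3 brings programs into a normal form, and Section 4 characterizes a.s.-termination by witnesses. Section 5 presents the algorithm and its limits, Section 6 works through examples, and Section 7 concludes. The appendix contains the remaining proofs.

## 2 Preliminaries

A statement holds *eventually* if it holds for all sufficiently large $n$.

**Probability.** Let $(\mathcal F_n)$ be a filtration. We use four standard facts [9,11].

- *Conditional Borel–Cantelli lemma.* If $G_n\in\mathcal F_{n+1}$, then a.s. infinitely many $G_n$ occur iff $\sum_n\Pr[G_n\mid\mathcal F_n]=\infty$.
- *Lévy's zero–one law.* For $G\in\sigma(\bigcup_n\mathcal F_n)$, a.s. $\Pr[G\mid\mathcal F_n]\to 1_G$.
- *Burkholder's inequality*, combined with Minkowski's. Martingale differences $\xi_k$ satisfy $\|\sum_k\xi_k\|_r^2\le C_r\sum_k\|\xi_k\|_r^2$ for $r\ge2$.
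- *Paley–Zygmund inequality.* If $Z\ge0$, then $\Pr[Z\ge \mathbb EZ/2]\ge(\mathbb EZ)^2/(4\,\mathbb EZ^2)$.

**Orders of growth.** Let $M$ be a rational $D\times D$ matrix whose characteristic polynomial $\chi$ has integer coefficients and satisfies $\chi(0)\ne0$. Let $L\ge1$ be least such that $\lambda^L=1$ for all roots of unity $\lambda$ among the roots of $\chi$. A *space* is an $M$-invariant subspace $W\subseteq\mathbb Q^D$. We write $W_{\mathbb R}$ for its real span, and $\langle w\rangle$ for the smallest space containing $w$.

For a rational row $g$, let $f_{g,W}$ be the monic polynomial $f$ of least degree with $gf(M)W=0$. It divides $\chi$. If $f_{g,W}=1$, the *order of $g$ on $W$* is $\bot$. Otherwise it is $(\rho,m)$, where $\rho$ is the largest modulus of a root of $f_{g,W}$, and $m+1$ is the largest multiplicity of a root of that modulus. Orders are compared lexicographically, with $\bot$ least. The order on $W+W'$ is the larger of the orders on $W$ and $W'$.

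**Lemma 1.** *Let $g$ have order $(\rho,m)$ on $W$, and let $w\in W_{\mathbb R}$.*

1. *The sequence $gM^nw$ is a linear combination of the sequences $n^j\lambda^n$, where $\lambda$ is a root of $f_{g,W}$ of multiplicity greater than $j$. We write $\ell(w)$ for the coefficient of $n^m\rho^n$, which is $0$ if there is no such term. The functional $gM^n$ has norm $\Theta(n^m\rho^n)$ on $W_{\mathbb R}$.*
2. *We have $\rho\ge1$. If $\rho=1$, then $f_{g,W}$ is a product of cyclotomic polynomials, and on each residue class modulo $L$ the sequence is a polynomial in $n$ of degree at most $m$. We write $\theta(w,n)$ for the coefficient of $n^m$ on the class of $n$.*
3. *Suppose that $w\in W$, that $g$ also has order $(\rho,m)$ on $\langle w\rangle$, and that $gM^nw\ge0$ eventually. Then $\ell(w)>0$. If $\rho=1$, then $\theta(w,\cdot)$ is nonnegative and not identically zero.*

The proof is in Appendix A. Both $\ell$ and $\theta$ are linear in $w$.

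### 2.1 Linear Probabilistic Programs

A *program* $P$ with $d$ variables has a finite set $Q$ of *locations*, finitely many *edges* between them, and finitely many *tests*.

- An edge $e$ has a positive rational probability and an update $x:=A_ex+a_e$, with $A_e\in\mathbb Z^{d\times d}$ and $a_e\in\mathbb Z^d$. The probabilities of the edges leaving a location sum to $1$.
- A test is a triple $(l,c,b)$ of a location, an integer row and an integer. It *fails* in a configuration $(l,x)\in Q\times\mathbb Z^d$ if $cx<b$.

Variables of finite range are kept in the location, and an end location is one with the test $0\ge1$. Numbers are written in binary. A *$k$-matrix program* uses at most $k$ matrices other than the identity.

**Program semantics.** The *free run* from a configuration repeatedly picks an outgoing edge at random and applies its update, ignoring all tests. The program terminates when a test fails for the first time. It is *a.s.-terminating* if this happens with probability $1$ from every configuration.

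**Theorem 2.**

1. *A.s.-termination of one-matrix programs is $\Pi_2^p$-complete. Hardness holds for programs with one location and one edge.*
2. *For fixed $d$, it is decidable in polynomial time.*
3. *A.s.-termination of two-matrix programs is undecidable, even if one matrix is a permutation matrix.*

By part (1), every one-matrix program can be translated in polynomial time into a loop without coins that terminates iff the program is a.s.-terminating. So on this class the reduction sought in [12] exists without any finiteness assumption. Our algorithm does not go through this translation.

## 3 Rounds

In this section we turn a one-matrix program into a linear recurrence perturbed by a martingale. Let $S$ be the event that tests fail only finitely often along the free run.

**Lemma 3.** *$P$ is not a.s.-terminating iff $\Pr[S]>0$ from some configuration in a bottom strongly connected component. The location of this configuration can be chosen freely within the component.*

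*Proof.* A free run a.s. enters a bottom component and then visits all its locations. The Markov property gives the direction from left to right, and the last claim. Conversely, $S$ is the countable union, over finite paths $\pi$, of the events "follow $\pi$, and afterwards no test fails". If one of them has positive probability, then $P$ does not terminate a.s. from the configuration at the end of $\pi$. ∎

*Assumption.* For the rest of Sections 3 and 4, $P$ is a strongly connected one-matrix program.

**Grouping steps.** Call an edge *marked* if its matrix is $A$. If only the identity occurs, put $A=I$ and mark all edges. The *weight* of a path is its number of marked edges. A path $\pi$ of weight $j$ acts as $x\mapsto A^jx+a_\pi$ for some $a_\pi\in\mathbb Z^d$.

Observed just after marked edges, the location is an irreducible Markov chain. Let $h$ be its period, let $R$ be one of its cyclic classes, and put $H=h\cdot\max(d,|Q|^2)$. A *round* is a path of weight $H$ that starts in $R$ and ends with a marked edge. It ends in $R$. Let $p(q,q')$ be the probability that a round started in $q$ ends in $q'$. A primitive $k\times k$ matrix has positive powers from exponent $k^2$ on, so $p(q,q')>0$ for all $q,q'\in R$.

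A free run from $R$ splits a.s. into rounds $\pi_0,\pi_1,\dots$, where $\pi_n$ starts in $q_n$. The length of a round has an exponential tail, and $\|a_\pi\|=O(|\pi|)$ for paths of weight at most $2H$. Hence all moments of $|\pi_n|$ and $\|a_{\pi_n}\|$ are bounded uniformly in $n$ and in the initial configuration.

**Removing the kernel.** Choose a surjective homomorphism $\Lambda:\mathbb Z^d\to\mathbb Z^{d'}$ with kernel $\mathbb Z^d\cap\ker A^H$. There is an integer matrix $B$ with $\Lambda A^H=B\Lambda$. It is nonsingular, because $H\ge d$ gives $\ker A^{2H}=\ker A^H$. Let $x_n$ be the image under $\Lambda$ of the variables at the start of $\pi_n$. Then
$$x_{n+1}=Bx_n+\Lambda a_{\pi_n}.$$

**Looking ahead.** We express the tests of round $n+1$ in terms of $x_n$. A *check* $i$ consists of a test $(l,c,b)$ and a number $j$ with $H\le j<2H$, such that some path of weight $j$ leads from $R$ to $l$. Such a path then exists from every $q\in R$, since its first round can be replaced. As $j\ge H$, we have $cA^j=c_i\Lambda$ for an integer row $c_i$. Define
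$$b_i(q)=\sup\{\,b-ca_\pi:\ \pi\text{ is a path of weight }j\text{ from }q\text{ to }l\,\}\in\mathbb Z\cup\{\infty\}.$$
Let $T_{i,n}$ be the maximum of $b-ca_\pi$ over the prefixes $\pi$ of $\pi_n\pi_{n+1}$ that have weight $j$ and end in $l$, with $\max\emptyset=-\infty$. We count the first configuration of a round as part of it, but not the last. Then no test fails in round $n+1$ iff $c_ix_n\ge T_{i,n}$ for all checks $i$.

**Isolating a martingale.** Let $\bar a(q)$ be the expected value of $\Lambda a_\pi$ for a round from $q$. Let $\omega$ be the stationary distribution of $p$, and put $\mu=\sum_q\omega(q)\bar a(q)$. We claim that some $\varphi:R\to\mathbb Q^{d'}$ satisfies
$$\sum_{q'}p(q,q')\varphi(q')-B\varphi(q)=\bar a(q)-\mu\qquad\text{for all }q\in R.\tag{1}$$

On functions of $\omega$-mean zero, the left side is a linear operator with eigenvalues $\sigma-\lambda$. Here $\lambda$ is an eigenvalue of $B$, and $\sigma$ is an eigenvalue of $p$ on the scalar functions of mean zero. These $\sigma$ have modulus less than $1$, and they are closed under algebraic conjugation because $p$ is rational. Each $\lambda$ is a nonzero algebraic integer, so it has a conjugate of modulus at least $1$. Hence $\sigma\ne\lambda$ and the operator is invertible. The right side has mean zero, so the claim follows.

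Put $D=d'+1$. For a round $\pi$ from $q$ to $q'$, and for $n\ge0$, define
$$M=\begin{pmatrix}B&\mu\\0&1\end{pmatrix},\qquad 
\nu_\pi=\begin{pmatrix}\Lambda a_\pi+B\varphi(q)-\varphi(q')-\mu\\0\end{pmatrix},\qquad 
z_n=\begin{pmatrix}x_n-\varphi(q_n)\\1\end{pmatrix}.$$
The matrix $M$ meets the requirements of Section 2. Writing $\nu_n=\nu_{\pi_n}$, we have $z_{n+1}=Mz_n+\nu_n$. By (1) the $\nu_n$ are martingale differences, so $M^nz_0$ is the mean of $z_n$. Let $V$ be the smallest space containing all $\nu_\pi$.

For a check $i$, put $\beta_i=\max_q\big(b_i(q)-c_i\varphi(q)\big)$. Let $\beta_i'=\beta_i$ if this is finite, and $\beta'_i=0$ otherwise. Define
$$g_i=(c_i,\,-\beta_i'),\qquad U_{i,n}=T_{i,n}-c_i\varphi(q_n)-\beta_i',\qquad Y_{i,n}=\sum_{k<n}g_iM^{n-1-k}\nu_k .$$
Since $g_iz_n=g_iM^nz_0+Y_{i,n}$, no test fails in round $n+1$ iff
$$g_iM^nz_0+Y_{i,n}\ \ge\ U_{i,n}\qquad\text{for all checks }i.\tag{2}$$
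The variables $Y_{i,n}$ and $U_{i,n}$ depend only on the rounds, not on $x_0$. If $\beta_i<\infty$, then $U_{i,n}\le0$. In any case $U_{i,n}\le O(|\pi_n|+|\pi_{n+1}|)$, so second moments and the Borel–Cantelli lemma show that a.s.
$$U_{i,n}\le n^{3/4}\quad\text{eventually.}\tag{3}$$

**Proposition 4.** *The objects $R$, $M$, $\varphi$, $V$, $\beta_i$ and $g_i$ are computable in polynomial time.*

The proof is in Appendix A.

### 3.1 The Size of the Noise

If $g_i$ has order $\bot$ on $V$, then $Y_{i,n}=0$. If it has order $(\rho,m)$ on $V$, put $s_i(n)=n^{m+1/2}$ when $\rho=1$, and $s_i(n)=n^m\rho^n$ when $\rho>1$. This is the exact scale of the fluctuations.

**Lemma 5.** *There are $C,\delta,\eta>0$ and $n_0$, independent of the initial configuration, such that for all $n\ge n_0$ and all checks $i$ whose order on $V$ is not $\bot$,*
$$\|Y_{i,n}\|_8\le Cs_i(n)\qquad\text{and}\qquad\Pr[\,Y_{i,n}\le-\delta s_i(n)\,]\ge\eta .$$

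*Proof.* We drop the index $i$. Let $w_t$ be the norm of $gM^t$ on $V_{\mathbb R}$. By Lemma 1, $\sum_{t<n}w_t^2=\Theta(s(n)^2)$. Burkholder's inequality gives the first claim.

Choose finitely many rounds whose vectors $\nu^1,\dots,\nu^r$ span all the $\nu_\pi$. Since $p$ is positive, there is $\kappa>0$ such that, for each $k\ge1$, each of these rounds occurs as $\pi_k$ with probability at least $\kappa$. Put $e_t=\max_j(gM^t\nu^j)^2$. Martingale differences are orthogonal, so
$$\mathbb EY_n^2\ge\kappa\sum_{t\le n-2}e_t.$$
The vectors $M^t\nu^j$ with $t<D$ span $V$. Hence $w_t^2=O(e_t+\dots+e_{t+D-1})$, and
$$\mathbb EY_n^2=\Omega\Big(\sum_{t<n-D}w_t^2\Big)=\Omega(s(n)^2).$$
Hölder's inequality gives $\mathbb E|Y_n|\ge(\mathbb EY_n^2)^{3/2}(\mathbb EY_n^4)^{-1/2}=\Omega(s(n))$. As $\mathbb EY_n=0$, the negative part of $Y_n$ has mean $\mathbb E|Y_n|/2$. Its second moment is $O(s(n)^2)$, so the Paley–Zygmund inequality gives the second claim. ∎

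The *noise order* $N_i$ of a check is the order of $g_i$ on $V$, with one exception: if that order is $\bot$ and $\beta_i=\infty$, we put $N_i=(1,0)$. The exception covers programs like `RETRY`.

## 4 Witnesses

A vector $z$ is *admissible* if $z=(x-\varphi(q),1)$ for some $q\in R$ and $x\in\mathbb Z^{d'}$. Since $\Lambda$ is onto, these are exactly the possible values of $z_0$. We say that $z$ *clears the noise* if, for every check $i$, the sequence $u_i(n)=g_iM^nz$ satisfies:

- $u_i(n)\ge0$ eventually, if $N_i=\bot$;
- $u_i(n)/n^m\to\infty$, if $N_i=(1,m)$;
- $\liminf_n u_i(n)/(n^m\rho^n)>0$, if $N_i=(\rho,m)$ with $\rho>1$.

A *witness* consists of a space $W\supseteq V$, an admissible $z\in W$, and a vector $y\in W_{\mathbb R}$, subject to the conditions below for every check $i$. Here $\ell_i$ and $\theta_i$ are the coefficients of Lemma 1 for $g_i$ and $W$.

- **(W0)** If $g_i$ has order $\bot$ on $W$, then $N_i=\bot$.
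- **(W1)** If $g_i$ has order $(1,m)$ on $W$, then $N_i<(1,m)$ and $\theta_i(z,n)\ge0$ for all $n$. The inequality is strict for at least one $n$, and it is strict for all $n$ if $N_i=(1,m-1)$.
- **(W2)** If $g_i$ has order $(\rho,m)$ on $W$ with $\rho>1$, then $\ell_i(y)>0$.

**Theorem 6.** *The following statements are equivalent.*

1. *$P$ is not a.s.-terminating.*
2. *Some admissible vector clears the noise.*
3. *$P$ has a witness.*

Statement (2) no longer mentions random runs. Statement (3) also removes the limits: it consists of finitely many linear conditions on $z$ and $y$. The vector $z$ of a witness need not itself be a nonterminating input. The proof builds one from $z$ and $y$.

*Proof.*

**(1) implies (2).** By Lemma 3, $\Pr[S]>0$ from some configuration with location in $R$. We first show that a.s. on $S$, for every check $i$ and every integer $K$,
$$c_ix_n\ge\min(b_i(q_n),K)\quad\text{eventually.}\tag{4}$$
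For each $q$, fix a path $\pi$ as in the definition of $b_i(q)$ with $b-ca_\pi\ge\min(b_i(q),K)$. Whenever the inequality in (4) is violated at $n$, the run follows the path fixed for $q_n$ with conditional probability bounded away from $0$. A test then fails in round $n+1$. By the conditional Borel–Cantelli lemma, applied to even and odd $n$ separately, infinitely many violations a.s. cause infinitely many failures. This proves (4).

In particular, a.s. on $S$ all sequences $g_iz_n$ are bounded below. So for some $K_0$ the event
$$S'=S\cap\{g_iz_n\ge-K_0\text{ for all }i,n\}$$
has positive probability. If a run lies in $S'$, so does every suffix that starts with a round. By Lévy's law and the Markov property, there is a configuration with location in $R$ from which $\Pr[S']>1-\eta$, where $\eta$ is taken from Lemma 5. We restart from this configuration and show that $z=z_0$ clears the noise.

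Suppose that the order of $g_i$ on $V$ is not $\bot$. For $n\ge n_0$, the events $S'$ and $\{Y_{i,n}\le-\delta s_i(n)\}$ intersect. Hence $u_i(n)\ge\delta s_i(n)-K_0$, which implies the required growth.

Suppose that the order is $\bot$. Then $c_i(x_n-\varphi(q_n))=u_i(n)+\beta_i'$ is not random. Assume that, for some $K$, it is smaller than $\min(\beta_i,K)$ for infinitely many $n$. Let $q^*$ attain the maximum that defines $\beta_i$. Since $p$ is positive, a.s. $q_n=q^*$ for infinitely many of these $n$. At those times
$$c_ix_n<\min\big(b_i(q^*),\,K+c_i\varphi(q^*)\big),$$
which contradicts (4), as $\Pr[S]>0$. Therefore $u_i(n)\ge0$ eventually if $\beta_i<\infty$, and $u_i(n)\to\infty$ if $\beta_i=\infty$.

**(2) implies (3).** Let $z$ clear the noise, and put $W=V+\langle z\rangle$ and $y=z$. By Lemma 1(1), the order of $g_i$ on $\langle z\rangle$ is at least $N_i$, and it is strictly larger if $N_i$ has the form $(1,m)$. Since $N_i$ is at least the order on $V$, the orders of $g_i$ on $W$ and on $\langle z\rangle$ agree. This gives (W0) and the condition on $N_i$ in (W1).

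Every $u_i$ is eventually nonnegative. So Lemma 1(3) gives (W2), and it shows in (W1) that $\theta_i(z,\cdot)$ is nonnegative and not identically zero. Finally, let $N_i=(1,m-1)$. If $\theta_i(z,\cdot)$ vanished on a residue class, then $u_i(n)=O(n^{m-1})$ on that class, and $z$ would not clear the noise.

**(3) implies (1).** Let $(W,z,y)$ be a witness. In this part, $(\rho,m)$ denotes the order of $g_i$ on $W$. We call the check $i$ *polynomial* if $\rho=1$ and *exponential* if $\rho>1$. We construct one vector for each kind of check.

First put
$$y_1=(M^L-I)(I+M+\dots+M^{L-1})z\in W.$$
Its last coordinate is $0$. For a polynomial check,
$$g_iM^ny_1=\sum_{t<L}\big(u_i(n+t+L)-u_i(n+t)\big),\qquad\text{where }u_i(n)=g_iM^nz.$$
This is $0$ if $m=0$. If $m\ge1$, it is $(\gamma_i+o(1))\,n^{m-1}$, where $\gamma_i=mL\sum_{t<L}\theta_i(z,t)$ is positive by (W1).

Next, let $\chi_2$ be the product, with multiplicities, of the irreducible factors of $\chi$ that are not cyclotomic. Put $W_2=W\cap\ker\chi_2(M)$. Let $y'$ be the component of $y$ in the generalized eigenspaces of the real eigenvalues greater than $1$. Then $y'\in(W_2)_{\mathbb R}$, and every exponential check satisfies
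$$g_iM^ny'=(\ell_i(y)+o(1))\,n^m\rho^n.$$
By (W2) and the norm bound of Lemma 1(1), a rational vector $y_2\in W_2$ close enough to $y'$ satisfies
$$\liminf_n\ g_iM^ny_2/(n^m\rho^n)>0$$
for all exponential checks. For a polynomial check, the sequence $g_iM^ny_2$ is annihilated by the coprime polynomials $f_{g_i,W}$ and $\chi_2$, so it is zero. The last coordinate of $y_2$ is zero too, since $X-1$ and $\chi_2$ are coprime.

Multiply $y_1$ and $y_2$ by positive integers to make them integral. For all $K_1,K_2\in\mathbb N$, the vector
$$z^*=z+K_1y_1+K_2y_2$$
lies in $W$ and is admissible, with the same location as $z$. We start the program with $z_0=z^*$, write $u_i^*(n)=g_iM^nz^*$, and choose $K_1,K_2$ so that (2) eventually holds with positive probability.

*Checks of order $\bot$ on $W$.* Here $u_i^*=0$. By (W0) we have $Y_{i,n}=0$ and $U_{i,n}\le0$, so (2) holds.

*Polynomial checks.* For these, $u_i^*$ does not depend on $K_2$. If $m=0$, then $u_i^*(n)=\theta_i(z,n)\ge0$. Fix $K_1$ so large that all polynomial checks with $m\ge1$ satisfy
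$$u_i^*(n)\ge\theta_i(z,n)\,n^m+n^{m-1}\quad\text{eventually.}\tag{5}$$
If $N_i=\bot$, then (2) eventually holds, as in the previous case. Otherwise $N_i=(1,m')$ with $m'\le m-1$. By Lemma 5,
$$\Pr[\,|Y_{i,n}|>n^{m'+3/4}\,]=O(n^{-2}).$$
Together with (3), this shows that a.s. $U_{i,n}-Y_{i,n}\le2n^{m'+3/4}$ eventually. If $m'\le m-2$, the term $n^{m-1}$ in (5) exceeds this bound. If $m'=m-1$, then $\theta_i(z,\cdot)$ is positive and periodic, and the term of degree $m$ exceeds it. So a.s. (2) eventually holds.

*Exponential checks.* Since $V\subseteq W$, Lemma 1(1) gives a constant $C'$ with
$$|Y_{i,n}|\le Z_i\,n^m\rho^n,\qquad\text{where }Z_i=C'\sum_{k\ge0}\rho^{-k}\|\nu_k\|.$$
Each $Z_i$ has finite mean, so for some $K$ all $Z_i$ are at most $K$ with probability at least $1/2$. Choose $K_2$ so large that all exponential checks satisfy $u_i^*(n)\ge(K+1)n^m\rho^n$ eventually. By (3), with probability at least $1/2$ they all satisfy (2) eventually.

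Hence $\Pr[S]\ge1/2$, and Lemma 3 shows that $P$ is not a.s.-terminating. ∎

## 5 Our Algorithm

By Lemma 3 and Theorem 6, a one-matrix program is not a.s.-terminating iff one of its bottom components has a witness. The algorithm guesses the component, applies Proposition 4, and looks for $W$, $y$ and $z$ in turn.

We use the standard polynomial-time algorithms for factoring rational polynomials, isolating their roots and comparing their moduli, and for linear algebra and sign tests in a real number field $\mathbb Q(\rho)$ [1,18].

**Finding $W$.** For a check $i$ and a monic divisor $f$ of $\chi$, define the space
$$W(i,f)=\{w\in\mathbb Q^D: g_iM^kf(M)w=0\text{ for }0\le k<D\}.$$
The algorithm guesses a divisor $f_i$ for each check and puts $W=\bigcap_iW(i,f_i)$. This loses nothing. If $(W_0,z,y)$ is a witness and $f_i=f_{g_i,W_0}$, then $W\supseteq W_0$ and $f_{g_i,W}=f_i$, so $(W,z,y)$ is a witness too.

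The algorithm verifies that $V\subseteq W$. It then computes the polynomials $f_{g_i,W}$ and the orders on $W$, and verifies (W0) and the inequalities $N_i<(1,m)$ of (W1).

**Finding $y$.** Let $g_i$ have order $(\rho,m)$ on $W$ with $\rho>1$. If $\rho$ is not a root of $f_{g_i,W}$ of multiplicity $m+1$, then $\ell_i=0$ and the algorithm rejects. Otherwise write $f_{g_i,W}=(X-\rho)^{m+1}\tilde f$. Applying $(X-\rho)^m\tilde f$, with $X$ acting as the shift, to the expansion in Lemma 1(1) gives
$$\ell_i(w)=\frac{g_i(M-\rho I)^m\tilde f(M)\,w}{m!\,\rho^m\tilde f(\rho)}.$$
This functional has coefficients in $\mathbb Q(\rho)$. It depends only on the component of $w$ in the generalized eigenspace of $\rho$, so each $\rho$ can be treated separately.

For a fixed $\rho$, condition (W2) is satisfiable iff the polyhedron in $W_{\mathbb R}$ given by the inequalities $\ell_i(y)\ge1$ is nonempty. In that case it has a minimal face, which is the solution set of at most $D$ equations $\ell_i(y)=1$. The algorithm guesses these equations, computes a solution over $\mathbb Q(\rho)$, and verifies the inequalities.

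**Finding $z$.** Let $g_i$ have order $(1,m)$ on $W$. Taking $m$ differences with step $L$ gives
$$\theta_i(z,n)=\frac{g_i(M^L-I)^mM^nz}{m!\,L^m}\qquad\text{for }z\in W.\tag{6}$$
At most $D$ cyclotomic polynomials divide $\chi$, and each has index at most $2D^2$. So $L\le(2D^2)^D$ has polynomially many bits.

To evaluate (6), we reduce $(X^L-1)^mX^n$ modulo $f=f_{g_i,W}$. All roots of $f$ have modulus $1$. By Newton's interpolation formula, $X^N\bmod f$ is a sum, over $k<\deg f$, of a product of $k$ linear factors of $f$ times a coefficient of modulus at most $\binom Nk$. Its coefficients are therefore integers of modulus at most $D(2N)^D$. Thus, for each $n<L$, repeated squaring computes the functional (6) in polynomial time.

The algorithm guesses $q\in R$ and, for each such check, a number $n_i<L$ at which (W1) is to be strict. What remains of (W1), together with $z\in W$, is a system of linear inequalities in the integer vector $x$, where $z=(x-\varphi(q),1)$. Strict inequalities become non-strict ones after clearing denominators.

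The system may have exponentially many inequalities, but each has polynomial size. If such a system has an integer solution, it has one whose size is polynomial in the dimension and in the size of the largest inequality [24, Section 17.1]. The algorithm guesses such an $x$ and verifies the system for all $n<L$.

*Proof of Theorem 2, parts (1) and (2).* All guesses have polynomial size, and the only verification that may take more than polynomial time is the universal quantification over $n<L$. So the complement of a.s.-termination is in $\Sigma_2^p$. Hardness is proved in Appendix B.

Now let $d$ be fixed. Then $D\le d+1$ and $L$ are bounded. Every candidate $W$ is an intersection of at most $D$ of the spaces $W(i,f)$, and $\chi$ has at most $2^D$ monic divisors. So there are polynomially many candidates for $W$, and likewise for $q$ and for the equations that determine $y$. Instead of guessing $n_i$, we require $\sum_{n<L}\theta_i(z,n)>0$. This leaves an integer program of polynomial size with at most $d$ variables, which is solvable in polynomial time [19]. ∎

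### 5.1 Larger Classes of Programs

Theorem 2(3) rules out a second matrix. The other restrictions are needed as well. The *Positivity Problem* asks whether all terms of a rational linear recurrence sequence are nonnegative, and its decidability is a long-standing open question [23].

**Proposition 7.**

1. *A.s.-termination from a given configuration is undecidable, even if all matrices are the identity.*
2. *If a scheduler may choose between edges, a.s.-termination for all schedulers and all configurations is undecidable, even if all matrices are the identity.*
3. *If variables and coefficients are rational, a.s.-termination of one-matrix programs is at least as hard as the Positivity Problem.*

These statements and Theorem 2(3) follow from standard encodings, given in Appendix B. Part (3) shows that our use of integrality is not an artifact of the proof.

## 6 Case Studies

We have not implemented the algorithm. The table applies statement (2) of Theorem 6 by hand. Here $n$ counts applications of the matrix, or iterations if there is none, and means are given up to an additive constant. Grouping steps into rounds only rescales time.

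`RW` and `FW` are taken from [12], with $0<p<1$. `RW` is `WALK` with the guard $0<k<N$. `FW` counts in $k$ how often two consecutive tosses differ, and stops when $k$ reaches $100$. The last program has an integer constant $t\ge1$:

```
FIB:  while (0 <= x <= z) { (x, y, z) = (y, x + y + coin(1/2), t*z) }
```

| Program | Noise order | Mean of the noisy tests | A.s.-terminating |
|---|---|---|---|
| `WALK` | $(1,0)$ | $(2p-1)n$ | iff $p\le1/2$ |
| `RW` | $(1,0)$ for both tests | $\pm(2p-1)n$ | yes |
| `FW` | $(1,0)$ | $-2p(1-p)n$ | yes |
| `ACC` | $(1,1)$ | $vn+an(n-1)/2$ | no; yes with $0\le2a\le1$ |
| `RETRY` | $(1,0)$ | $sn$ | iff $s\le0$ |
| `FIB` | $(\frac{1+\sqrt5}{2},0)$ for both tests | two means with sum $zt^n$ | iff $t=1$ |

In `RW`, the verdict covers all values of $N$ at once, so the step in [12] that guesses a general pattern from small instances is not needed. `WALK`, `ACC`, and `RETRY` with $s>0$ are not weakly finite.

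## 7 Conclusions

We have shown that a.s.-termination is decidable for integer programs with probabilistic control flow, linear exit tests and one arbitrary linear instruction. On this class the problem is $\Pi_2^p$-complete and no harder than ordinary termination of a linear loop. The arithmetic that patterns cannot supply comes down to comparing the growth of a mean with the growth of its noise, and this comparison has a finite witness.

The procedure is also a sound test for termination from a restricted set of inputs, although by Proposition 7 no test can be complete there. It gives no bounds on expected running times. A natural next step is to use it for the individual loops of larger programs, where branching depends on the data.

## Appendix

### A Proofs of Sections 2 and 3

**Proof of Lemma 1.**

*Part (1).* Write $f=f_{g,W}$. The complex sequences annihilated by $f$ are spanned by the listed sequences $n^j\lambda^n$. This gives the expansion and the upper bound on the norm.

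These sequences form a module isomorphic to $\mathbb C[X]/(f)$, with $X$ acting as the shift. The sequences $gM^nw$, for $w$ in the complex span of $W$, form a submodule that no proper divisor of $f$ annihilates. So they form the whole module. In particular, $gM^nw=n^m\lambda^n$ for some complex $w$ and some $\lambda$ with $|\lambda|=\rho$. The real and imaginary parts of $w$ give the lower bound.

*Part (2).* As a monic rational divisor of $\chi$, the polynomial $f$ has integer coefficients and $f(0)\neq0$. So $\rho\ge1$. By Kronecker's theorem, a monic integer polynomial whose roots are nonzero and lie in the closed unit disc has only roots of unity as roots. Hence if $\rho=1$, every $\lambda^n$ depends only on $n\bmod L$.

*Part (3).* We have $gM^nw/(n^m\rho^n)=t(n)+o(1)$, where
$$t(n)=\sum_{|\lambda|=\rho}\alpha_\lambda(\lambda/\rho)^n$$
is real and $\alpha_\rho=\ell(w)$. The assumption on $\langle w\rangle$ says that some $\alpha_\lambda$ is nonzero. Eventual nonnegativity gives $|t(n)|\le t(n)+o(1)$.

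The Cesàro mean of $t(n)(\lambda/\rho)^{-n}$ is $\alpha_\lambda$, and that of $t(n)$ is $\ell(w)$. Hence $|\alpha_\lambda|\le\ell(w)$ for all $\lambda$, and so $\ell(w)>0$. If $\rho=1$, then $\theta(w,n)=t(n)$ is periodic. It is therefore nonnegative, and its mean is $\ell(w)>0$. ∎

**Proof of Proposition 4.**

The period $h$ and the class $R$ are found by graph search, and $H$ is polynomially bounded. The maps $\Lambda$ and $B$ and the rows $c_i$ are obtained from the Hermite normal form of $A^H$ [24].

For $J\le2H$, build a graph $G_J$ with nodes $(l,j)$, where $l\in Q$ and $0\le j\le J$. Unmarked edges stay in their layer $j$, and marked edges lead to the next layer. A copy of the edge $e$ that ends in layer $j$ has the vector cost $A^{J-j}a_e$. Paths $\pi$ of weight $J$ correspond to paths from layer $0$ to layer $J$, and $a_\pi$ is their total cost. So $b_i(q)$ is the value of a longest-path problem. The Bellman–Ford algorithm computes it or detects that it is infinite.

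Rounds are the paths of $G_H$ that stop on reaching layer $H$. The values $p(q,q')$ and $\bar a(q)$ come from absorption probabilities and expected total costs in a finite Markov chain, and so from linear systems. The same holds for $\omega$ and $\varphi$. This gives $M$, $\beta_i$ and $g_i$.

It remains to compute $V$. Fix $q,q'\in R$, and keep only the nodes and edges that lie on rounds from $q$ to $q'$. For every node $v$, fix shortest paths $\sigma_v$ from $(q,0)$ to $v$ and $\tau_v$ from $v$ to $(q',H)$. A round with edges $e_1,\dots,e_k$ and nodes $v_0,\dots,v_k$ has cost
$$\sum_{t=1}^{k}\operatorname{cost}(\sigma_{v_{t-1}}e_t\,\tau_{v_t})-\sum_{t=1}^{k-1}\operatorname{cost}(\sigma_{v_t}\tau_{v_t}).$$
This is an affine combination of the costs of rounds from a fixed set of polynomial size. For fixed $q$ and $q'$, the vector $\nu_\pi$ is an affine function of the cost. So these rounds span all the $\nu_\pi$, and closing their span under $M$ gives $V$. ∎

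### B Proofs of the Lower Bounds

**Hardness in Theorem 2(1).**

We encode assignments by residues modulo primes, as in [5]. It is $\Sigma_2^p$-hard to decide the truth of a formula $\exists u_1\dots u_k\,\forall v_1\dots v_m\,\psi$, where $\psi$ is a disjunction of terms with three literals each [25]. Let $p_1,\dots,p_m$ be the first $m$ primes.

The program has one location and one edge. It has a variable for each $u_j$, a cyclic register of length $p_j$ for each $v_j$, and a cyclic register for each term $T$. The length of the latter is the product of the primes that belong to the $v$-variables of $T$. The update keeps the $u_j$ and rotates every register by one cell. Write $v_j$ and $r_T$ for the first cells of the registers. The tests require that:

- $0\le u_j\le1$;
- the cells of the register of $v_j$ are nonnegative and sum to $1$;
- $r_T\le w$ for each literal $w$ of $T$, and $r_T\le1-w$ for each literal $\neg w$ of $T$;
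- $\sum_Tr_T\ge1$.

On a nonterminating run, at every step some $r_T$ is at least $1$, so $\psi(u,v)$ holds. By the Chinese remainder theorem, $v$ takes all values in $\{0,1\}^m$ along the run. So the formula is true.

Conversely, let $u$ satisfy $\forall v\,\psi$. Put a single $1$ into the register of each $v_j$, and fill the register of each $T$ with the successive truth values of $T$. The resulting run does not terminate. ∎

**Proof of Theorem 2(3).**

It is undecidable whether a rational probabilistic automaton over $\{0,1\}$ accepts some word with probability greater than a given rational $\lambda$ [4]. Let $E_0,E_1$ be its column-stochastic matrices, $v$ its initial distribution, and $f$ the indicator row of its accepting states. Put $c=\lambda(1,\dots,1)-f$. For a word $w$, let $E_w$ be the corresponding product. No word is accepted with probability greater than $\lambda$ iff $cE_wv\ge0$ for all $w$. After scaling by positive integers, all these data are integral.

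The program has three blocks of variables and the two matrices
$$A(x_1,x_2,x_3)=(E_0x_1,E_1x_2,0),\qquad F(x_1,x_2,x_3)=(x_3,x_1,x_2).$$
Its only test is $cx_1\ge0$, at the head of a loop. Each iteration executes one of three instruction sequences, each with probability $1/3$:

- $A$, which maps $(x,0,0)$ to $(E_0x,0,0)$;
- $F,A,F,F$, which maps $(x,0,0)$ to $(E_1x,0,0)$;
- $A,F,A,F,A$ followed by adding $(v,0,0)$, which maps every vector to $(v,0,0)$.

If $cE_wv\ge0$ for all $w$, the program never terminates from $(v,0,0)$. If $cE_wv<0$ for some $w$, then the third sequence followed by the sequences that spell $w$ forces termination from any state. This block a.s. occurs, so it is a terminating pattern in the sense of [12]. ∎

**Proof of Proposition 7.**

*Part (1).* Simulate a counter machine from its initial configuration. For a zero test on $x_j$, toss a coin and go to one of two locations, with the tests $-x_j\ge0$ and $x_j\ge1$ respectively. Before each simulated step, exit with probability $1/2$. Give the halting state a self-loop and no test. The program runs forever with positive probability iff the machine halts.

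*Part (2).* Let the scheduler choose the branch of each zero test. Omit the random exits, test at every location that all counters are nonnegative, and make the halting state an end location. The program terminates for all schedulers and configurations iff the machine halts from every configuration. This is undecidable [3].

*Part (3).* Write the sequence as $u_k=cA^ka$ with rational $c$, $A$ and $a$. Dividing $A$ by a positive integer preserves the signs of the $u_k$, so we may assume that $A$ has spectral radius less than $1$. Consider

```
while (c x >= 0) { x = A x + coin(1/2) * a }
```

If all $u_k\ge0$, the loop never terminates from $x=0$. If some $u_k<0$, choose $N\ge k$ with $\sum_{j>N}|u_j|<|u_k|/2$. Let $\xi_0,\xi_1,\dots$ be the tosses. Along the free run,
$$cx_n=cA^nx_0+\sum_{j<n}\xi_{n-1-j}\,u_j .$$
Almost surely, there are infinitely many $n$ for which $\xi_{n-1-k}$ is the only nonzero toss among the last $N+1$. For these $n$ we have $cx_n<cA^nx_0+u_k/2$, which is negative once $n$ is large. So the loop is a.s.-terminating iff some $u_k$ is negative. ∎
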